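\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\title{$\Lambda$CDM-like models with future singularities in inhomogeneous universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We study the $\Lambda$CDM-like dark energy models whose pressure is a given function of the scale factor and which end in a future singularity. Each of them is represented exactly, dark matter included, by a cuscuton, a scalar field with no propagating mode. For this representation we prove a singularity theorem that assumes neither symmetry nor small perturbations. If the slices of constant field are compact, no observer lives longer than $3/2$ of the time that remains in the flat Friedmann model. The constant is optimal and is attained only by empty hyperbolic universes. For the phantom models the remaining time is therefore less than $(|1+w_0|H_0\sqrt{\Omega_{DE}})^{-1}$. For collisionless matter on a torus we also prove that the sudden, type III and type IV singularities are nonlinearly stable, that arbitrary smooth data can be prescribed at the singularity, and that the nonlinear growth of structure up to the present converges to that of $\Lambda$CDM as the singularity recedes.
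\end{abstract}

\section{Introduction}
\noindent
The observed acceleration of the universe \cite{riess,perlmutter} is well described by dark energy (DE) with an equation of state close to $w=-1$, but this says little about the future. A small departure from the cosmological constant can end in a Big Rip, where the scale factor diverges in finite time \cite{kamion}. It can also end in a singularity at finite scale factor \cite{barrow,not}. In the sudden (type II) case the pressure diverges, in type III the density diverges as well, and in type IV only derivatives of the curvature do. Models that follow $\Lambda$CDM until the present and then become singular were built in \cite{astashenok,granda,dabrowski}, and cosmological data alone cannot exclude an imminent singularity \cite{scherrer}.

Granda \cite{granda} obtained all four types by prescribing the pressure as a function of the scale factor. He related the time to the singularity to the current value $w_0$ and estimated the linear growth of matter perturbations. For particular models he also found a scalar field representation, which neglects matter and is a ghost when $w<-1$. These results assume a flat Friedmann--Robertson--Walker (FRW) background.

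Less is known without this symmetry. There are studies of linear perturbations \cite{lip,denkiewicz}, exact inhomogeneous examples \cite{stephani}, and an asymptotic series near a sudden singularity with no equation of state imposed \cite{bct}. Recently Simpson, Bolejko and Walters \cite{simpson} found numerically, in the silent-universe approximation, that enough shear and Weyl curvature can prevent a Big Rip. Hawking's theorem \cite{hawking} does not apply, since the universe is expanding and the DE violates the strong energy condition. We know of no earlier theorem that forces these universes to end, or bounds their remaining time, for inhomogeneities of arbitrary size.

In this work we prove such a theorem, with the optimal constant. A function $p(a)$ does not say how the DE responds to inhomogeneities, so a covariant model must be chosen. We use the cuscuton of Afshordi, Chung and Geshnizjani \cite{acg,acdg}. Several of its properties are known. Its level surfaces have constant mean curvature (CMC), it adds no propagating mode, and its lapse obeys an elliptic equation \cite{acg,gomes,bhatt}. It can violate the null energy condition without a ghost \cite{boruah}, and the closely related VCDM theory can reproduce a given expansion history \cite{vcdm,vcdm2}. Our argument adapts the maximum principle for the CMC lapse, which in general relativity gives the monotonicity of the rescaled volume \cite{fm,anderson,fk}. It works here because the divergent DE terms cancel in the lapse equation. The new results are Theorems 1 and 2 and their consequences.

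Section 2 introduces the model and its equations without symmetry. Section 3 contains the singularity theorem and the bound in terms of $w_0$. In section 4 we construct the inhomogeneous solutions that reach the singularity and compare them with $\Lambda$CDM. Section 5 discusses the scope of the results.

\section{The dark energy model}
We set $8\pi G=1$, take $a=1$ today and write $\phi=\ln a$. A prime denotes $d/d\phi$. A flat FRW model with dust is specified by smooth functions $\rho>0$ and $p$ on $-\infty<\phi<\phi_s=\ln a_s\le\infty$, with
\be\label{bg}
\rho'=-3(\rho+p),\qquad E=\rho_{m0}e^{-3\phi},\qquad 3H^2=\rho+E .
\ee
Here $\rho$ and $p$ are the DE density and pressure, $E>0$ is the dust density, and $H>0$. We assume $\rho+p\neq0$. The time that remains in this model is
\be\label{T}
T(\phi_0)=\int_{\phi_0}^{\phi_s}\frac{d\phi}{H(\phi)} .
\ee
It is finite whenever $a_s$ is finite, because $3H^2>E$.

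The models of \cite{granda}, with $A>0$, $\alpha>0$ and $\beta\ne0$, are
\be\label{granda}
p=-A\left[1-\left(\frac{a}{a_s}\right)^{\alpha}\right]^{\beta},\qquad
\rho=-\frac{3}{a^3}\int_0^a p(b)\,b^2\,db .
\ee
Since $\rho$ is an average of the earlier values of the strictly monotonic function $-p$, the sum $\rho+p$ has the sign of $\beta$. The singularity is of type III for $\beta\le-1$, sudden for $-1<\beta<0$, and of type IV for $0<\beta<1$. The Big Rip models of \cite{granda} have $a_s=\infty$, $\alpha>0$, $\beta<0$ and
\be\label{rip}
p=-A\left(1-\beta a^{\alpha}\right),\qquad \rho=A\left(1-\frac{3\beta}{3+\alpha}a^{\alpha}\right).
\ee

\noindent{\bf Exact scalar field representation.}\\
We promote $\phi$ to a scalar field with timelike gradient and values below $\phi_s$. With $\mathbf g$ the spacetime metric and ${\cal R}$ its scalar curvature, the action is
\be\label{action}
\int d^4x\sqrt{-\mathbf g}\left[\frac{{\cal R}}{2}+\mu(\phi)|\nabla\phi|-\rho(\phi)\right]+S_{\rm matter},
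\qquad \mu=\frac{\rho+p}{H},
\ee
where $|\nabla\phi|=(-\nabla^\lambda\phi\nabla_\lambda\phi)^{1/2}$ and matter couples only to the metric. The redefinition $d\chi=|\mu|d\phi$ brings this to the usual cuscuton form. From now on $\rho$, $p$, $E$ and $H$ are the fixed functions (\ref{bg}), evaluated on the field.

We call the connected components of the level sets of $\phi$ the leaves. Their unit normal is $n_\lambda=-\nabla_\lambda\phi/|\nabla\phi|$, which we take to point to the future. Varying $\phi$, the terms in $\mu'$ cancel and we get $\mu\nabla_\lambda n^\lambda=-\rho'$. Hence the mean curvature of each leaf is
\be\label{K}
K=\nabla_\lambda n^\lambda=3H(\phi).
\ee
Varying the metric shows that the field is a perfect fluid with velocity $n$, density $\rho(\phi)$ and pressure
\be\label{P}
P=-\rho+\frac{\rho+p}{\nu},\qquad \nu=\frac{H}{|\nabla\phi|}>0 .
\ee
The flat FRW model has $\dot\phi=H$, so $\nu=1$ and $P=p$, and it solves these equations. Thus (\ref{action}) represents every model (\ref{granda}) and (\ref{rip}) in closed form, dust included.\\

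\noindent{\bf The equations without symmetry.}\\
Using $\phi$ as time and transporting spatial coordinates along $n$, we have
\be\label{metric}
ds^2=-\eps^2\nu^2d\phi^2+g_{ij}dx^idx^j,\qquad \eps=\frac1{H(\phi)} .
\ee
So $\nu$ is the rate of the local clock relative to the clock of the flat model. By (\ref{K}), the second fundamental form is $k=Hg+\sigma$ with $\sigma$ trace-free. Let $D$, $\Delta$ and $R_{ij}$ be the connection, Laplacian and Ricci tensor of $g$. Let $\rho_m$, $j_i$ and $S_{ij}$ be the energy density, momentum density and stress of matter relative to $n$, and let $S=g^{ij}S_{ij}$.

The Gauss and Codazzi equations, with $3H^2-\rho=E$, give the constraints
\be\label{con}
R=|\sigma|^2+2\rho_m-2E,\qquad D^j\sigma_{ij}=-j_i,\qquad g^{ij}\sigma_{ij}=0 .
\ee
The definition of $k$ and the trace-free (TF) part of the spatial Einstein equations give
\begin{align}
\partial_\phi g_{ij}&=2\nu g_{ij}+2\eps\nu\sigma_{ij},\label{evg}\\
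\partial_\phi\sigma_{ij}&=-\nu\sigma_{ij}+\eps\left(2\nu\sigma_{ik}\sigma^k{}_j+\left[D_iD_j\nu-\nu R_{ij}+\nu S_{ij}\right]^{TF}\right).\label{evs}
\end{align}
The remaining Einstein equation is the Raychaudhuri equation
\[
K'=\Delta N-N\left(|k|^2+{\rm Ric}(n,n)\right),\qquad N=\eps\nu .
\]
Here $|k|^2=3H^2+|\sigma|^2$ and, by (\ref{P}),
\[
{\rm Ric}(n,n)=\frac{\rho_m+S}{2}-\rho+\frac{3(\rho+p)}{2\nu}.
\]
Multiplying the Raychaudhuri equation by $H$ we obtain
\[
3HH'=\Delta\nu-\nu\left(E+|\sigma|^2+\frac{\rho_m+S}{2}\right)-\frac32(\rho+p).
\]
On the other hand, (\ref{bg}) gives $3HH'=-\frac32(\rho+p)-\frac32E$. The terms in $\rho+p$ cancel, leaving
\be\label{lapse}
L\nu:=-\Delta\nu+\left(E+|\sigma|^2+\frac{\rho_m+S}{2}\right)\nu=\frac32E .
\ee
Equations (\ref{con})--(\ref{lapse}) and the matter equations are equivalent to the field equations of (\ref{action}). The DE enters them only through the bounded function $\eps(\phi)$.

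The same derivation applies to general relativity with a cosmological constant $\Lambda\ge0$, for which $\rho=-p=\Lambda$ and (\ref{K}) is a gauge condition. In that gauge $\Lambda$CDM obeys (\ref{con})--(\ref{lapse}) with $\eps$ replaced by
\be\label{epsL}
\eps_\Lambda=\left(\frac{3}{E+\Lambda}\right)^{1/2}.
\ee

\section{Future Singularities without Symmetry}
We assume that matter satisfies the dominant energy condition and $0\le S\le\rho_m$. This holds for dust, radiation, collisionless particles, electromagnetic fields and their mixtures.

Let $\Sigma$ be a compact leaf without boundary, on which $\phi=\phi_0$. The vector field $\xi=\eps\nu\,n$ satisfies $\xi(\phi)=1$, so its flow carries leaves to leaves. Let $\phi_*\le\phi_s$ be the supremum of the values up to which this flow is defined on all of $\Sigma$. The region that it sweeps out is the development
\[
{\cal D}\simeq[\phi_0,\phi_*)\times\Sigma .
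\]
If all leaves are compact, ${\cal D}$ is the whole future of $\Sigma$.\\

\noindent{\bf Theorem 1.} {\it Consider any smooth solution of (\ref{action}) that contains a compact leaf $\Sigma$, and let $T=T(\phi_0)$.
\begin{enumerate}
\item[(a)] In ${\cal D}$ we have $\nu\le3/2$. Every causal curve in ${\cal D}$ has proper length at most $\frac32T$, and the leaves have volume at most $e^{9(\phi-\phi_0)/2}{\rm Vol}(\Sigma)$.
\item[(b)] If $T<\infty$, the spacetime is future timelike geodesically incomplete. Some geodesic normal to $\Sigma$ cannot be continued up to proper time $\frac32T$.
\item[(c)] If $\rho+p<0$, then ${\cal R}\ge2(\rho-p)$ at every point of ${\cal D}$.
\item[(d)] These bounds are attained by the matter-free solutions
\be\label{hyp}
ds^2=-\frac{9}{4H^2}\,d\phi^2+\frac3E\,\hat g,\qquad \phi_0\le\phi<\phi_s,
\ee
where $\hat g$ is a metric of constant curvature $-1$ on a closed three-manifold. If $T<\infty$ and some causal curve in ${\cal D}$ has length $\frac32T$, then ${\cal D}$ is one of these solutions. If $T=\infty$, they are future timelike geodesically complete.
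\end{enumerate}}

\noindent{\it Proof.} (a) At a maximum of $\nu$ on a leaf, $\Delta\nu\le0$. Then (\ref{lapse}) gives $E\nu\le\frac32E$. Along a causal curve $\phi$ is strictly monotonic, and by (\ref{metric}) the proper time satisfies $d\tau\le\nu\,d\phi/H$. Integration gives the bound on the length. The trace of (\ref{evg}) is $\partial_\phi\ln\sqrt{\det g}=3\nu\le9/2$, which gives the bound on the volume.

(b) Suppose that all future directed unit geodesics normal to $\Sigma$ are defined on $[0,\frac32T]$. The union ${\cal C}$ of these segments is compact. The flow of $\xi$ also exists for a short time to the past of $\Sigma$. The resulting slab is globally hyperbolic, and its compact leaves are Cauchy surfaces. Every point of ${\cal D}\setminus\Sigma$ is therefore joined to $\Sigma$, within ${\cal D}$, by a longest causal curve, which is a timelike geodesic normal to $\Sigma$ \cite[section 9.4]{wald}. By (a) its length is at most $\frac32T$, so ${\cal D}\subset{\cal C}$.

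It follows that $\phi_*\le\max_{\cal C}\phi<\infty$. The flow of $\xi$ exists for a uniform time starting from any point of the compact set ${\cal C}$. Hence the flow of $\Sigma$ continues beyond $\phi_*$, a contradiction.

(c) The trace of the Einstein equations, with (\ref{P}), gives
\be\label{R4}
{\cal R}=\rho_m-S+4\rho-\frac{3(\rho+p)}{\nu}.
\ee
Using $S\le\rho_m$, $\nu\le3/2$ and $\rho+p<0$, we find ${\cal R}\ge4\rho-2(\rho+p)=2(\rho-p)$.

(d) The metric (\ref{hyp}) has $\nu=3/2$, $\sigma=0$, $R_{ij}=-\frac23Eg_{ij}$ and $\partial_\phi g=3g$. It solves (\ref{con})--(\ref{lapse}) with no matter and gives equality in (a) and (c). It is an expanding FRW metric with remaining proper time $\frac32T$, so it is future timelike complete when $T=\infty$.

Now suppose that $T<\infty$ and a causal curve has length $\frac32T$. Then $\phi_*=\phi_s$, and $\nu=3/2$ at a point of every leaf with $\phi>\phi_0$. The function $u=\frac32-\nu\ge0$ satisfies
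\be\label{u}
-\Delta u+Eu=\nu\left(|\sigma|^2+\frac{\rho_m+S}{2}\right)\ge0 .
\ee
By the strong maximum principle $u\equiv0$. Hence $\sigma=0$ and $\rho_m=0$, and the dominant energy condition makes the whole matter tensor vanish. Then (\ref{evs}) gives $R_{ij}^{TF}=0$ and (\ref{con}) gives $R=-2E$, so $g$ has constant curvature $-E/3$. With $\partial_\phi g=3g$ this is (\ref{hyp}). $\square$\\

Parts (a) and (b) use only $\rho_m+S\ge0$, and (b) requires no causality assumption. Together, (b) and (d) give an exact criterion. {\it All solutions with a compact leaf are future timelike incomplete if and only if the flat FRW model is.}

For the sudden, type III and Big Rip models, $\rho-p\to\infty$ as $\phi\to\phi_s$, and there are only two possibilities. Either the development ends earlier, with $\phi_*<\phi_s$, or the scalar curvature diverges uniformly over the whole of space. In neither case does an observer in ${\cal D}$ live longer than $\frac32T$.

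The proof also shows what can cause a delay. If $\delta_{\min}$ is the minimum of $\rho_m/E-1$ on a leaf, the same maximum principle gives
\be
\nu\le\frac{3}{3+\delta_{\min}} .
\ee
An observer can thus outlive the flat model only if underdense regions are present. The shear enters (\ref{lapse}) with the sign that lowers $\nu$.\\

\noindent{\bf The time to the singularity in terms of $w_0$.}\\
On the present leaf $\phi=0$, the quantities $H_0=K/3$ and $\Omega_{DE}=\rho/3H_0^2$ are uniform, however inhomogeneous the matter is. Let $w_0=p(0)/\rho(0)$ be the current equation of state of the flat model.

For $\beta<0$ the binomial series gives $-p=A\sum_{l\ge0}c_l(a/a_s)^{l\alpha}$ with $c_l>0$. Hence
\[
\rho=A\sum_{l\ge0}\frac{3c_l}{3+l\alpha}\,a_s^{-l\alpha}e^{l\alpha\phi}.
\]
A positive combination of exponentials is log-convex, and the density (\ref{rip}) is also of this form. The slope of $\ln\rho$ at $\phi=0$ is $3|1+w_0|$, so
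\[
H>\sqrt{\rho/3}\ge H_0\sqrt{\Omega_{DE}}\;e^{3|1+w_0|\phi/2}.
\]
We insert this in (\ref{T}) and apply Theorem 1. For all models (\ref{granda}) and (\ref{rip}) with $\beta<0$, the proper time left to any observer in ${\cal D}$ satisfies
\be\label{w0}
\tau<\frac{1}{|1+w_0|\,H_0\sqrt{\Omega_{DE}}} .
\ee
This is $3/2$ of the familiar FRW estimate for constant $w$ \cite{kamion}. It holds for all $\alpha>0$ and $\beta<0$, and for every inhomogeneous universe.

For a given model one can do better. For $\alpha=3$, $\beta=-2$ we have $\rho=A/y^2$ and $p/\rho=-1/y^2$, where $y^2=1-a^3/a_s^3$. With $y_0=|w_0|^{-1/2}$,
\be
\tau<\frac{1}{H_0\sqrt{\Omega_{DE}}}\,\frac1{y_0}\int_0^{y_0}\frac{y^2dy}{1-y^2}
=\frac{\sqrt{|w_0|}\,\tanh^{-1}\!\left(|w_0|^{-1/2}\right)-1}{H_0\sqrt{\Omega_{DE}}} .
\ee
For $w_0=-1.05$ and $\Omega_{DE}=0.7$ this gives $\tau<1.51\,H_0^{-1}$.

\section{Nonlinear Growth of Matter Perturbations}
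We now show that solutions without symmetry do reach $\phi_s$ when $a_s$ is finite, and we compare them with $\Lambda$CDM. We take $\Sigma$ to be a three-torus with fixed periodic coordinates. Dark matter consists of collisionless particles of unit mass, with covariant momenta $q_i$ and energy $\omega=(1+g^{ij}q_iq_j)^{1/2}$. Their distribution $f(\phi,x,q)\ge0$ has compact support in $q$ and obeys the Vlasov equation
\be\label{vl}
\partial_\phi f+\eps Xf=0,\qquad
X=\frac{\partial(\nu\omega)}{\partial q_i}\frac{\partial}{\partial x^i}-\frac{\partial(\nu\omega)}{\partial x^i}\frac{\partial}{\partial q_i}.
\ee
The sources are
\be
(\rho_m,\,j_i,\,S_{ij})=\int\left(\omega,\,q_i,\,\frac{q_iq_j}{\omega}\right)\frac{f\,d^3q}{\sqrt{\det g}} .
\ee
The unknown is $U=(g,\sigma,f)$, with $\nu$ determined by (\ref{lapse}). In terms of the coordinate Sobolev norms, define
\[
\|U\|_m=\|g\|_{H^{m+1}}+\|\sigma\|_{H^m}+\|f\|_{H^m},\qquad
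{\cal N}(U)=\|U\|_5+\sup|g^{-1}|+\sup_{{\rm supp}f}|q| .
\]

Fix a compact interval $I\subset(-\infty,\phi_s]$. We allow any piecewise continuous coefficient $\eps$ on $I$ with $0\le\eps\le(3/E)^{1/2}$. This includes $\eps_\Lambda$. It also includes $1/H$ for the models (\ref{granda}), which is continuous up to $\phi_s$ and vanishes there in type III.

A solution of (\ref{con})--(\ref{lapse}) and (\ref{vl}) on a compact interval is called {\it regular} if ${\cal N}(U)$ is bounded and $U$ is Lipschitz in $\phi$ in every norm $\|\cdot\|_m$. By {\it data} at $\phi_0$ we mean a smooth $U_0$ that satisfies (\ref{con}) there.\\

\noindent{\bf Theorem 2.} {\it Let $\eps$ and $\tilde\eps$ each be $1/H$ for a model (\ref{granda}), or $\eps_\Lambda$ for some $\Lambda>0$.
\begin{enumerate}
\item[(a)] Let $\phi_0\in I$, where $\phi_0=\phi_s$ is allowed. Any data $U_0$ at $\phi_0$ determine a unique regular solution on $I\cap[\phi_0-\delta,\phi_0+\delta]$. Here $\delta>0$ depends only on $I$, $\rho_{m0}$, the torus and a bound for ${\cal N}(U_0)$. The solution continues in $I$ as long as ${\cal N}$ stays bounded.
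\item[(b)] Let $U$ be a regular solution on $I$ with coefficient $\eps$, and let $r>0$. There are $\eta,C>0$ with the following property. Let $\tilde U_0$ be data at $\phi_0$ with momenta in $|q|\le r$, and suppose that
\[
\|\tilde U_0-U(\phi_0)\|_6+\int_I|\tilde\eps-\eps|\,d\phi\le\eta .
\]
Then the solution $\tilde U$ with coefficient $\tilde\eps$ is regular on all of $I$, and
\be\label{diff}
\sup_I\|\tilde U-U\|_0\le C\left(\|\tilde U_0-U(\phi_0)\|_0+\int_I|\tilde\eps-\eps|\,d\phi\right).
\ee
\end{enumerate}}

\noindent{\it Proof.} In steps 1--4 we consider regular solutions with ${\cal N}\le M$ and any allowed coefficient. The constants depend on $M$ but not on the coefficient. We use Sobolev embedding and the Moser product, composition and commutator estimates \cite[chapter 13]{taylor}, in particular
\[
\|[\partial^\gamma,u]v\|_{L^2}\le C\left(\|\partial u\|_\infty\|v\|_{H^{m-1}}+\|u\|_{H^m}\|v\|_\infty\right),\qquad|\gamma|\le m .
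\]
The bound on ${\cal N}$ controls $g$ in $C^4$, $\sigma$ in $C^3$ and $f$ in $C^1$. Since the momenta are bounded, the $H^m$ norms of the sources are at most $C_m(1+\|U\|_m)$. The sources are also Lipschitz from the norm $\|\cdot\|_0$ to $L^2$.

{\it 1. The lapse.} The zeroth order coefficient of $L$ is at least $\min_IE>0$. So (\ref{lapse}) has a unique solution, and $0<\nu\le3/2$ by the maximum principle. The Schauder estimate bounds $\nu$ in $C^2$. Differentiating the equation and using the $H^2$ elliptic estimate gives
\[
\|\nu\|_{H^{m+2}}\le C_m\left(1+\|U\|_m+\|\nu\|_{H^{m+1}}\right).
\]
The last term is absorbed by interpolation. For two solutions we have $L(\nu-\tilde\nu)=(\tilde L-L)\tilde\nu$. Therefore
\be\label{nuest}
\|\nu\|_{H^{m+2}}\le C_m(1+\|U\|_m),\qquad \|\nu-\tilde\nu\|_{H^2}\le C\|U-\tilde U\|_0 .
\ee

{\it 2. A linear estimate.} For a symmetric tensor $h$ put
\[
W_j[h]=g^{ab}\left(\partial_ah_{bj}-\tfrac12\partial_jh_{ab}\right).
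\]
Up to terms quadratic in $\partial g$, the Ricci tensor is $R_{ij}=-\frac12g^{ab}\partial_a\partial_bg_{ij}+\partial_{(i}W_{j)}[g]$. In the trace term of (\ref{evs}) we eliminate $R$ by (\ref{con}). The pair $(h,s)=(g,\sigma)$ then satisfies a system of the form
\be\label{lin}
\begin{aligned}
\partial_\phi h_{ij}&=2\eps\nu s_{ij}+(r_1)_{ij},\\
\partial_\phi s_{ij}&=\eps\nu\left(\tfrac12g^{ab}\partial_a\partial_bh_{ij}-\partial_{(i}W_{j)}[h]\right)+(r_2)_{ij},\\
g^{ab}\partial_as_{bj}&=(r_3)_j .
\end{aligned}
\ee
Here $r_1=2\nu g$. The terms $r_2$ and $r_3$ are affine in $\eps$, and are smooth functions of $\phi$, $g$, $\partial g$, $\sigma$, $\nu$, $\partial\nu$, $\partial^2\nu$ and the sources.

For any symmetric tensors $(h,s)$ that satisfy (\ref{lin}), define
\[
e[h,s]=\int\left(|s|^2+\tfrac14g^{ab}\langle\partial_ah,\partial_bh\rangle+|h|^2\right)d^3x,
\]
with indices contracted by $g$. The terms of $de/d\phi$ that contain $\partial^2h$ or $\partial s$ are
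\[
\int\eps\nu\left(g^{ab}\langle s,\partial_a\partial_bh\rangle+g^{ab}\langle\partial_as,\partial_bh\rangle-2s^{ij}\partial_iW_j[h]\right)d^3x .
\]
The first two cancel after an integration by parts, up to $O(e)$. In the third we integrate by parts and use the last equation of (\ref{lin}). It becomes $2\int\eps\nu\,(r_3)^jW_j[h]\,d^3x+O(e)$. This use of the momentum constraint follows \cite{rs}. Since $\partial_\phi g$, $\partial g$ and $\partial\nu$ are bounded, we obtain
\be\label{en}
\left|\frac{de}{d\phi}\right|\le Ce+C\sqrt e\left(\|r_1\|_{H^1}+\|r_2\|_{L^2}+\|r_3\|_{L^2}\right).
\ee

{\it 3. Bounds on one solution.} For $|\gamma|\le m$ the pair $(\partial^\gamma g,\partial^\gamma\sigma)$ satisfies (\ref{lin}). The new remainders are $\partial^\gamma$ of the old ones plus commutators of $\partial^\gamma$ with $\nu$ and $g^{-1}$. By the Moser estimates and (\ref{nuest}), their norms in (\ref{en}) are at most $C_m(1+\|U\|_m)$.

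The vector field $X$ is divergence free in $(x,q)$ and involves only one derivative of $g$ and $\nu$. Cutting it off for $|q|>M$ and applying the commutator estimate gives
\[
\|[\partial^\gamma,X]f\|_{L^2}\le C_m(1+\|U\|_m).
\]
Thus $e_m=\sum_{|\gamma|\le m}\left(e[\partial^\gamma g,\partial^\gamma\sigma]+\|\partial^\gamma f\|_{L^2}^2\right)$ satisfies
\be\label{em}
\left|\frac{de_m}{d\phi}\right|\le C_m(1+e_m).
\ee
It is equivalent to $\|U\|_m^2$, with constants that depend only on $\sup|g|$ and $\sup|g^{-1}|$. Along the characteristics of (\ref{vl}),
\be\label{char}
\left|\frac{dq}{d\phi}\right|\le C'(1+|q|),
\ee
where $C'$ depends only on $\sup|g^{-1}|$ and the $C^1$ norms of $g$ and $\nu$.

So while ${\cal N}\le M$, the quantities $e_5$, $g$, $g^{-1}$ and the radius of the momentum support all change at a bounded rate. Choose $M$ large in terms of ${\cal N}(U_0)$, and then $\delta$ small in terms of $M$. By continuity, ${\cal N}\le M$ for $|\phi-\phi_0|\le\delta$ wherever the solution exists. By (\ref{em}), every norm $\|U\|_m$ is bounded there too, uniformly in the coefficient.

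{\it 4. The difference of two solutions.} The pair $(g-\tilde g,\sigma-\tilde\sigma)$ satisfies (\ref{lin}) with the $g$, $\nu$ and $\eps$ of the first solution. The remainders are sums of bounded functions multiplied by $\eps-\tilde\eps$, or by the difference of one of the arguments listed after (\ref{lin}). In $r_1$ only the differences of $\eps$, $g$ and $\nu$ occur, with factors bounded in $C^1$. By (\ref{nuest}), the norms in (\ref{en}) are at most
\[
C\left(\|U-\tilde U\|_0+|\eps-\tilde\eps|\right).
\]
The same bound holds for the $L^2$ norm of the right side of
\[
(\partial_\phi+\eps X)(f-\tilde f)=(\tilde\eps\tilde X-\eps X)\tilde f .
\]
Gronwall's inequality now gives (\ref{diff}) on any interval where both solutions have ${\cal N}\le M$. This proves uniqueness.

{\it 5. Existence.} First let $\eps=\eps_\Lambda$. By (\ref{con}), the triple $(g,\,k=\sigma+g/\eps_\Lambda,\,f)$ satisfies the constraints of the Einstein--Vlasov system with cosmological constant $\Lambda$. Smooth constrained data for that system, with compactly supported $f$, have a smooth globally hyperbolic development \cite{cb,ringstrom}.

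The linearization of the mean curvature under normal displacements of the initial slice is $-L$, which is invertible. The implicit function theorem therefore gives a smooth family of slices with $K=3/\eps_\Lambda(\phi)$ for $\phi$ near $\phi_0$, as in \cite{mt}. Their lapse is $\eps_\Lambda\nu$ with $\nu>0$ solving (\ref{lapse}), so they form a foliation. This gives a local regular solution. By step 3 and the evolution equations, it converges in $C^\infty$ at the end of any interval shorter than $\delta$, and it can be restarted there. Hence it exists on the interval stated in (a).

For a model (\ref{granda}), divide $I$ into $l$ equal parts. On each part let $\Lambda$ be the value of $\rho$ at its midpoint. The resulting coefficients $\eps_l$ are bounded and converge to $1/H$ almost everywhere, hence in $L^1(I)$. The constraints (\ref{con}) do not contain $\eps$. The final value of $U$ on one part is therefore admissible data for the next, and only $K$ jumps. (This decoupling of a constant $K$ goes back to York \cite{york}.)

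By step 3, the resulting solutions $U_l$ exist on the same interval and are bounded in every norm. By step 4 they form a Cauchy sequence in $\|\cdot\|_0$, uniformly in $\phi$, and by interpolation they converge in every $\|\cdot\|_m$. The lapses converge by (\ref{nuest}). We may thus pass to the limit in the constraints and in the time-integrated evolution equations. The limit is a regular solution, and the equations show that it is smooth in $\phi$ for $\phi<\phi_s$. The continuation statement follows because $\delta$ depends only on a bound for ${\cal N}$. This proves (a).

{\it 6. Stability.} Consider the constant in (\ref{char}) when the norms on which it depends exceed their maxima for $U$ by at most one. Let $r_*$ be the resulting bound on $I$ for momenta that start in $|q|\le r$. Put $M=\max_I{\cal N}(U)+r_*+3$.

While ${\cal N}(\tilde U)\le M$, step 3 bounds $\|\tilde U\|_6$, and step 4 gives $\|\tilde U-U\|_0\le C\eta$. Interpolation and (\ref{nuest}) then give
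\[
\|\tilde U-U\|_5+\|\tilde\nu-\nu\|_{C^1}\le C\eta^{1/6}.
\]
For small $\eta$ the momenta of $\tilde f$ therefore stay in $|q|\le r_*$, and ${\cal N}(\tilde U)\le M-1$. By continuity and (a), $\tilde U$ extends to all of $I$. This proves (b). $\square$

\subsection*{Sudden, Type III and Type IV Singularities}
Take $\phi_0=\phi_s$ in Theorem 2(a). Every smooth solution of the constraints, however inhomogeneous, is then the final state of exactly one regular solution. This parametrizes all regular solutions near the singularity, by the same data that $\Lambda$CDM has on a CMC slice.

For these solutions $g$, $\sigma$, $f$ and $\nu$ converge in $C^\infty$ as $\phi\to\phi_s$, and the limit $\nu_s$ of $\nu$ is positive. By (\ref{K}), (\ref{P}) and (\ref{R4}), the singularity has the same type as in the flat model at every point of space:
\begin{enumerate}
\item For $-1<\beta<0$, $\rho$ and $K$ stay finite while $P\to-\infty$.
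\item For $\beta\le-1$, $\rho$ and $K$ also diverge.
\item For $0<\beta<1$, $\rho$, $K$ and $P$ stay finite. Since $p'\to\infty$ while $U$ and $\nu$ are Lipschitz in $\phi$, both $\partial_\phi P$ and $\partial_\phi{\cal R}$ diverge.
\end{enumerate}
In all three cases the matter density has a smooth finite limit.

By Theorem 2(b) with $\tilde\eps=\eps$, the data at any earlier time that lead to this behavior form an open set. This set contains the flat isotropic solutions
\[
g_{ij}=b(\phi)^2\delta_{ij},\qquad\sigma=0,\qquad f=F(\delta^{ij}q_iq_j)\not\equiv0 .
\]
Indeed, $\rho_m$ then decreases from $\infty$ to $0$ as $b$ grows, with $d\rho_m/d\ln b=-(3\rho_m+S)$. Defining $b$ by $\rho_m=E$ gives $\nu=b'/b=3E/(3E+S)$, which solves (\ref{lapse}) on all of $I$. These solutions tend to the dust models of \cite{granda} as the velocity dispersion tends to zero. The three types of singularity are therefore nonlinearly stable.

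\subsection*{The Remaining Time on the Torus}
For a regular solution that reaches $\phi_s$, let $\tau(\phi_0)$ be the supremum of the lengths of causal curves from the leaf $\phi_0$ to the singularity. Then
\be\label{ratio}
\lim_{\phi_0\to\phi_s}\frac{\tau(\phi_0)}{T(\phi_0)}=\max\nu_s\in\left[\frac12,\frac32\right],
\ee
and both constants are optimal.

The equality follows from $d\tau\le\nu\,d\phi/H$, from the normal curve through a maximum of $\nu_s$, and from the uniform convergence of $\nu$. The upper bound is Theorem 1(a).

For the lower bound, (\ref{con}) shows that the zeroth order coefficient of $L$ equals $R+3E-\frac12(3\rho_m-S)$, which is at most $R+3E$. If $\max\nu_s<1/2$, then $(-\Delta+R)\nu_s>0$ on the final leaf. The operator $-\Delta+R$ is then positive, and so is the conformal Laplacian $-8\Delta+R$. The torus would carry a metric of positive scalar curvature, which is impossible \cite{sy}. The value $1/2$ is attained by final data with $g$ flat, $f=0$ and $\sigma$ constant with $|\sigma|^2=2E$.

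The value $3/2$ is approached by a single void in an otherwise flat homogeneous leaf. Put $\kappa^2=E(\phi_s)/3$. Let $\zeta(y)$ be smooth and nonincreasing, equal to $1$ for $y\le y_1$ and to $0$ for $y\ge2y_1$. On a large enough torus take $\sigma=0$ and
\[
g=\frac{dy^2}{1+\kappa^2y^2\zeta(y)}+y^2d\Omega^2,\qquad
\rho_m=E\left(1-\zeta-\frac y3\frac{d\zeta}{dy}\right)\ge0 .
\]
Let $f$ be isotropic in momentum with this density. Then $j=0$ and $R=-2\kappa^2(3\zeta+y\,d\zeta/dy)=2\rho_m-2E$, so the constraints hold.

The ball $y\le y_1$ is empty and hyperbolic, so by (\ref{u}) the function $u=\frac32-\nu_s$ satisfies $\Delta u=Eu$ there. The function $(1+\kappa^2y^2)^{1/2}$ solves the same equation. Since $u\le3/2$ on the boundary of the ball, comparison gives at its center
\be
\nu_s\ge\frac32\left(1-\frac{1}{\sqrt{1+\kappa^2y_1^2}}\right),
\ee
which tends to $3/2$ as $y_1\to\infty$. Thus the constant in Theorem 1(a) cannot be lowered even if one restricts to the torus.

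\subsection*{Comparison with $\Lambda$CDM}
Let $U^\Lambda$ be any regular solution with $\Lambda=A$ on an interval $I=[\phi_i,0]$ that ends today. Its density contrast may be arbitrarily large. For the model (\ref{granda}) with $\alpha$ and $\beta$ fixed and $a_s\to\infty$,
\[
|\eps-\eps_A|\le\frac{\sqrt3}{2}E^{-3/2}|\rho-A|=O(a_s^{-\alpha})\qquad\mbox{on }I .
\]
By Theorem 2(b), for large $a_s$ the solution of (\ref{action}) with the same data at $\phi_i$ exists up to today, and
\be
\sup_I\left(\|g-g^\Lambda\|_{H^1}+\|\sigma-\sigma^\Lambda\|_{L^2}+\|\rho_m-\rho_m^\Lambda\|_{L^2}\right)\le C\,a_s^{-\alpha},
\ee
where $C$ depends on $U^\Lambda$, $I$, $\alpha$ and $\beta$. The resemblance to $\Lambda$CDM found in \cite{granda} for the background and the linear growth therefore extends to the full nonlinear evolution. Nevertheless, Theorem 1 shows that each of these universes is future incomplete.

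\section{Discussion}
The action (\ref{action}) turns each pressure law $p(a)$ into a covariant model with the same flat FRW solution and no additional initial data. The DE cancels in the lapse equation, and this bounds the remaining time of any universe with compact leaves by $3/2$ of the FRW value. The relation of \cite{granda} between $w_0$ and the time to the singularity thereby becomes the inequality (\ref{w0}), which needs no symmetry. The remaining equations contain the DE only through $1/H$, which stays bounded at the singularity. This gives the stability of the singularities at finite scale factor and the nonlinear comparison with $\Lambda$CDM.

These results concern the cuscuton representation. We make no such claim for a ghost scalar or a barotropic fluid with the same background. In particular they do not contradict \cite{simpson}, where the DE density responds to the local expansion along each worldline. They show that the avoidance of the Big Rip found there depends on how the DE responds to inhomogeneities. For (\ref{action}) with $T<\infty$, no amount of shear or Weyl curvature makes a universe with a compact leaf future complete.

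Two limitations remain. Like Hawking's theorem, Theorem 1 does not decide how a general solution ends. For large data given long before the singularity, gravitational collapse or a breakdown of the foliation may come first. Also, Theorem 2 treats collisionless matter and finite $a_s$, so it does not cover exactly pressureless dust or the stability of the Big Rip. Theorem 1 does apply to dust and to the Big Rip.

\end{document}
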